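\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\B}{B^s_{p,\infty}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Non-continuous dependence for the Euler equations in $B^s_{p,\infty}$: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Yu \cite{LY} that the solution map of the Euler equations on $\R^d$ or $\T^d$ is discontinuous from $\B$ to $L^\infty_T\B$ whenever $d\geq2$, $1\leq p\leq\infty$ and $s>1+d/p$. The initial velocity has a single singular point, and the perturbed data are its scalar multiples. One elementary estimate shows that the singularity moves with the fluid. No approximate solution, stability estimate or pressure estimate is needed. The argument also shows that the solution map is discontinuous at every fixed small positive time.
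\end{abstract}

\section{Introduction}
This paper concerns the incompressible Euler equations
\begin{equation}\label{E}
\begin{cases}
\pa_tu+u\cdot\nabla u+\nabla P=0,\\
\dv u=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $P$ on $\Omega=\R^d$ or $\Omega=\T^d=\R^d/2\pi\Z^d$, with $d\geq2$. The pressure has the usual normalization $\nabla P=\nabla(-\Delta)^{-1}\dv\dv(u\otimes u)$.

Well-posedness in the sense of Hadamard asks for existence, uniqueness and continuous dependence on $u_0$. We study the failure of the last property in the Besov spaces $\B(\Omega)$ with
\begin{equation}\label{con}
1\leq p\leq\infty,\qquad s>1+\frac dp.
\end{equation}

\subsection{Motivations and Previous Results}
The solution map is defined by the following classical theorem. It is stated in \cite{BCD} for $\R^d$, and holds with the same proof on $\T^d$.

\begin{theorem}[{\cite[Theorem 7.1]{BCD}}]\label{th0}
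Assume \eqref{con}. There are $c,C>0$, depending only on $d,p,s$, such that every divergence-free $u_0\in\B$ generates a unique solution
$$u\in\mathcal C_w([0,T];\B)\cap C^{0,1}([0,T];B^{s-1}_{p,\infty})$$
of \eqref{E}, with $T\geq c/\|u_0\|_{\B}$ and $\sup_{0\leq t\leq T}\|u(t)\|_{\B}\leq C\|u_0\|_{\B}$. Here $\mathcal C_w$ denotes weak continuity in time.
\end{theorem}

In $B^s_{p,r}$ with $r<\infty$ the solution depends continuously on the data; see Guo, Li and Yin \cite{GLY}. Already in Sobolev spaces, however, the dependence is not uniformly continuous, by results of Himonas and Misio{\l}ek \cite{HM} and Inci \cite{In}. For $r=\infty$, solutions that are discontinuous in time at $t=0$ were found by Cheskidov and Shvydkoy \cite{CS} on $\T^d$ and by Li, Yu and Zhu \cite{LYZ} on $\R^d$.

Misio{\l}ek and Yoneda \cite{MY} used an explicit shear flow to disprove continuous dependence in $C^{1,\alpha}(\R^3)$. For a related result on the generalized surface quasi-geostrophic equations, see \cite{MVY}. Li and Yu \cite[Theorem 1.2]{LY} then disproved continuous dependence for \eqref{E} in the whole range \eqref{con}. On the torus they also use a shear flow, and their proof is short. Shear flows do not decay, so on $\R^d$ they compare the solution with a chain of four approximate solutions. This comparison relies on product, commutator, pressure and transport estimates in Besov spaces, and it is followed by $L^p$ lower bounds for oscillating functions. Our purpose is to prove their theorem without these tools.

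\subsection{Main results}
Write $\Sol_t(u_0)$ for the solution at time $t$, and let $U_R$ be the set of divergence-free fields with $\B$ norm at most $R$.

\begin{theorem}\label{th1}
Let $d\geq2$ and $\Omega=\R^d$ or $\T^d$, and assume \eqref{con}. There are a divergence-free $u_0\in\B(\Omega)$ and constants $c_0,T_0>0$, depending only on $d,p,s$, such that
\begin{equation}\label{main}
\|\Sol_t(\mu u_0)-\Sol_t(\lambda u_0)\|_{\B}\geq c_0\mu
\qquad\text{for all}\quad 0<\lambda<\mu\leq1,\quad 0<t\leq T_0.
\end{equation}
In particular:
\begin{enumerate}
\item[\rm(1)] The data $u_0^n=\frac n{n+1}u_0$ converge to $u_0$ in $\B$, while
$$\|\Sol_{t_n}(u_0^n)-\Sol_{t_n}(u_0)\|_{\B}\geq c_0$$
for every sequence $t_n\in(0,T_0]$, for example $t_n=T_0/n$.
\item[\rm(2)] For every $R>0$ and every common existence time $T>0$ of the data in $U_R$, the solution map $U_R\to L^\infty_T(\B)$ is not continuous.
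\end{enumerate}
\end{theorem}

Taking $p=\infty$ and recalling that $B^{k+\alpha}_{\infty,\infty}=C^{k,\alpha}$, we recover the H\"older case.

\begin{corollary}\label{co1}
For all integers $k\geq1$ and all $\alpha\in(0,1)$, Theorem \ref{th1} holds with $C^{k,\alpha}$ in place of $\B$.
\end{corollary}

The same proof shows that the solution is nowhere continuous on $[0,T_0]$ in the norm of $\B$.

\begin{corollary}\label{co2}
With $u_0,c_0,T_0$ as above, $\|\Sol_t(u_0)-\Sol_\tau(u_0)\|_{\B}\geq c_0$ for all distinct $t,\tau\in[0,T_0]$.
\end{corollary}

\begin{remark}
Statements {\rm(1)} and {\rm(2)} contain \cite[Theorem 1.2]{LY}, where the lower bound is obtained along one particular sequence $t_n\to0$. Corollaries \ref{co1} and \ref{co2} contain the two corollaries of that paper.
\end{remark}

\subsection{Difficulties and Strategies to the proof of Theorem \ref{th1}}
The difficulty on $\R^d$ is to bound from below the distance between two solutions for which we have no formula. We remove it in two steps.

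\medskip
\noindent{\bf Step 1: One solution suffices.} If $u(t)$ solves \eqref{E}, so does $\lambda u(\lambda t)$. It is therefore enough to compare one solution with itself at two different times.

\medskip
\noindent{\bf Step 2: One point suffices.} We choose a self-similar $u_0$, singular only at the origin, which saturates the embedding $\B\hookrightarrow B^{s-d/p}_{\infty,\infty}$. For every $p$, the singularity is then visible in the wavelet coefficients at a single point. These coefficients change by $O(t)$ along particle trajectories, uniformly in the scale. Since $u_0(0)\neq0$, the singularity occupies different positions at different times, which gives the lower bound.

\medskip
The ingredients have precedents. Carrying a cusp at two different speeds is the mechanism of the explicit example in \cite{MY}. It also underlies Danchin's example for the Camassa--Holm equation in $B^{3/2}_{2,\infty}$ \cite{Da}, where the two data are multiples of one peakon. Particle trajectories and time scaling are used for \eqref{E} in \cite{In}. Detecting a point singularity by wavelet coefficients is classical; see \cite{Ja}. Finally, Lemma \ref{le2} is a pointwise form of the standard commutator estimate \cite[Lemma 2.100]{BCD}. We prove it directly, by writing the error in terms of velocity increments in the manner of Constantin, E and Titi \cite{CET}; see also Isett \cite{Is} for material derivatives of Littlewood--Paley pieces. Our contribution is to combine these ideas so that neither an explicit nor an approximate solution is required.

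\subsection{Organization of the paper}
Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the whole proof, for both domains at once. The only external results it uses are Theorem \ref{th0} and Bernstein's inequalities.

\section{Preliminaries}\label{sec2}
{\bf Notation}\; We write $\Omega=\R^d/\Lambda$ with $\Lambda=\{0\}$ or $\Lambda=2\pi\Z^d$, and regard functions on $\Omega$ as $\Lambda$-periodic functions on $\R^d$. Integrals are over $\R^d$. The spectrum of a function is the support of its Fourier transform. The $i$-th component of a vector $a$ is $a^{(i)}$, and $\nabla W:(a\otimes b)=\sum_{i,k}a^{(i)}b^{(k)}\pa_iW^{(k)}$. Constants $C$ depend only on $d,p,s$ and on fixed cut-off functions.

Fix a smooth radial $\vartheta:\R^d\to[0,1]$ that equals $1$ for $|\xi|\leq3/4$ and $0$ for $|\xi|\geq4/3$. Put $\varphi(\xi)=\vartheta(\xi/2)-\vartheta(\xi)$ and
$$\Delta_{-1}=\vartheta(D),\qquad\Delta_j=\varphi(2^{-j}D),\qquad\Delta_{<j}=\sum_{k=-1}^{j-1}\Delta_k=\vartheta(2^{-j}D)\qquad(j\geq0).$$
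Let $\mathcal A=\{4/3\leq|\xi|\leq3/2\}$. For $j\geq0$, the symbol of $\Delta_j$ equals $1$ on $2^j\mathcal A$, and the symbols of all the other blocks $\Delta_k$ vanish there. Set
$$\sigma:=s-\frac dp>1,\qquad
\|f\|_{\B}:=\sup_{j\geq-1}2^{js}\|\Delta_jf\|_{L^p(\Omega)},\qquad
\|f\|_\sigma:=\sup_{j\geq-1}2^{j\sigma}\|\Delta_jf\|_{L^\infty}.$$

Bernstein's inequalities (see \cite[Lemma 2.1]{BCD}), which hold on both domains, state that
$$\|\Delta_jf\|_{L^\infty}\leq C2^{jd/p}\|\Delta_jf\|_{L^p(\Omega)},\qquad
\|\nabla\Delta_jf\|_{L^\infty}\leq C2^j\|\Delta_jf\|_{L^\infty}.$$
The first gives $\|f\|_\sigma\leq C\|f\|_{\B}$ and $B^{s-1}_{p,\infty}\hookrightarrow L^\infty$. Since $\sigma>1$, summing geometric series also gives, for $j\geq0$,
\begin{equation}\label{low}
\|\nabla f\|_{L^\infty}+\|\nabla\Delta_{<j}f\|_{L^\infty}\leq C\|f\|_\sigma,\qquad
\|f-\Delta_{<j}f\|_{L^\infty}\leq C2^{-j\sigma}\|f\|_\sigma.
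\end{equation}

In particular, a solution $u$ from Theorem \ref{th0} is bounded and Lipschitz in $(t,x)$, and $\nabla P$ is bounded by \eqref{E}. The flow of $u$, defined by
$$\pa_tX_t(z)=u(t,X_t(z)),\qquad X_0(z)=z,$$
consists of bijections $X_t:\Omega\to\Omega$.

\section{Proof of Theorem \ref{th1}}\label{sec3}

\subsection{Construction of Initial Data}
Take a nonzero $\chi\in\mathcal C_c^\infty((4/3,3/2))$ with $\chi\geq0$, and define $W$ by
$$\widehat W(\xi)=\chi(|\xi|)\,(\xi_2^2,\,-\xi_1\xi_2,\,0,\ldots,0).$$
Then $W$ is a real, divergence-free Schwartz field with spectrum in $\mathcal A$. We normalize $\chi$ so that $\|W\|_{L^2(\R^d)}=1$. This field serves both as a building block and as a test function.

\begin{definition}\label{def}
The initial velocity is
$$u_0:=\sum_{j\geq0}2^{-j\sigma}W_j,\qquad W_j(x):=\sum_{k\in\Lambda}W\big(2^j(x+k)\big).$$
Thus $W_j(x)=W(2^jx)$ when $\Omega=\R^d$. The wavelet coefficients of a bounded vector field $f$ are
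$$A_jf(x):=2^{j\sigma}\int W(y)\cdot f(x+2^{-j}y)\dd y,\qquad j\geq0.$$
\end{definition}

The operator $A_j$ is a Fourier multiplier with symbol supported in $2^j\mathcal A$. Hence $A_j=A_j\Delta_j$, and for some $C_1$ independent of $j$,
\begin{equation}\label{A}
\|A_jf\|_{L^\infty}\leq\|W\|_{L^1}\|f\|_\sigma\leq C_1\|f\|_{\B}.
\end{equation}

\subsection{Technical Lemmas}

\begin{lemma}\label{le1}
The field $u_0$ is divergence-free, belongs to $\B(\Omega)$ and satisfies $u_0(0)\neq0$. Moreover, for $z\in\Omega$,
\begin{equation}\label{lim}
\lim_{j\to\infty}A_ju_0(z)=
\begin{cases}1,&z=0,\\0,&z\neq0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The decay of $W$ gives $\|W_j\|_{L^\infty}\leq C$ and $\|W_j\|_{L^1(\Omega)}\leq C2^{-jd}$, hence $\|W_j\|_{L^p(\Omega)}\leq C2^{-jd/p}$. The series for $u_0$ thus converges uniformly, and its sum is divergence-free. Since $W_j$ has spectrum in $2^j\mathcal A$, we have $\Delta_{-1}u_0=0$ and $\Delta_ju_0=2^{-j\sigma}W_j$ for $j\geq0$. As $\sigma+d/p=s$, it follows that $u_0\in\B$.

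The number $(2\pi)^dW_j^{(1)}(0)$ equals $\int\widehat W^{(1)}\dd\xi$ on $\R^d$. On $\T^d$ it equals $2^{-jd}\sum_{m\in\Z^d}\widehat W^{(1)}(2^{-j}m)$, by Poisson summation. In both cases it is nonnegative for all $j$ and positive for large $j$. Hence $u_0^{(1)}(0)>0$.

Finally,
$$A_ju_0(z)=A_j\Delta_ju_0(z)=\sum_{k\in\Lambda}G\big(2^j(z+k)\big),\qquad G(x):=\int W(y)\cdot W(x+y)\dd y.$$
Since $G(0)=1$ and $|G(x)|\leq C|x|^{-d-1}$, this proves \eqref{lim}.
\end{proof}

The next lemma is the only estimate we need on the evolution.

\begin{lemma}\label{le2}
Let $u$ be a solution given by Theorem \ref{th0}, with flow $X_t$, and let $M=\sup_{0\leq t\leq T}\|u(t)\|_\sigma$. There is $C_2=C_2(d,p,s)$ such that
$$\big|A_j[u(t)](X_t(z))-A_j[u(0)](z)\big|\leq C_2M^2t\qquad\text{for all }j\geq2,\ z\in\Omega,\ t\in[0,T].$$
\end{lemma}

\begin{proof}
Put $h=2^{-j}$ and $a(t,x)=A_j[u(t)](x)$. Since $\dv W=0$ and $\nabla P$ is bounded, $A_j\nabla P=0$. Using \eqref{E} and integrating by parts in $y$, we get
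\begin{align*}
\pa_ta(t,x)&=h^{-\sigma-1}\int\nabla W(y):(u\otimes u)(t,x+hy)\dd y,\\
\pa_{x_i}a(t,x)&=-h^{-\sigma-1}\int\pa_iW(y)\cdot u(t,x+hy)\dd y.
\end{align*}
In particular $a$ is $C^1$. Fix $(t,x)$, drop $t$ from the notation, and consider the increments
$$v(y)=u(x+hy)-u(x),\qquad\ell(y)=\Delta_{<j-2}u(x+hy)-\Delta_{<j-2}u(x).$$
The two formulas above give
\begin{align}
(\pa_ta+u\cdot\nabla a)(x)&=h^{-\sigma-1}\int\nabla W:\big(v\otimes(v+u(x))\big)\dd y\nonumber\\
&=h^{-\sigma-1}\int\nabla W:(v\otimes v-\ell\otimes\ell)\dd y.\label{id}
\end{align}
The second equality uses two cancellations. First, $\int\nabla W:(v\otimes u(x))\dd y=0$ because $\dv v=0$. Second, $\int\nabla W:(\ell\otimes\ell)\dd y=0$. Indeed, $\ell$ has spectrum in $\{|\xi|\leq1/3\}$, so $\ell\otimes\ell$ has spectrum in $\{|\xi|\leq2/3\}$, which is disjoint from $\mathcal A$.

By \eqref{low}, $|v|+|\ell|\leq CMh|y|$ and $|v-\ell|\leq CMh^\sigma$. Therefore
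$$|v\otimes v-\ell\otimes\ell|\leq(|v|+|\ell|)\,|v-\ell|\leq CM^2h^{\sigma+1}|y|.$$
Since $|y||\nabla W(y)|$ is integrable, \eqref{id} yields $|\pa_ta+u\cdot\nabla a|\leq C_2M^2$. Integrating along $t\mapsto X_t(z)$ proves the lemma.
\end{proof}

\subsection{Non-Continuous Dependence}
Let $u(t)=\Sol_t(u_0)$, with $u_0$ from Definition \ref{def}. The curve $t\mapsto X_t(0)$ is $C^1$, and its initial velocity $u_0(0)$ is nonzero. We can therefore fix $T_0\in(0,T]$ so small that this curve is injective from $[0,T_0]$ into $\Omega$ and $C_2M^2T_0\leq1/4$.

\medskip
{\bf Difference of solutions.}\; Let $t,\tau\in[0,T_0]$ be distinct and let $\theta\in[0,1]$. Put $x=X_t(0)$ and $z=X_\tau^{-1}(x)$. Then $z\neq0$, because $X_\tau(0)\neq X_t(0)$. Apply \eqref{A}, and then Lemma \ref{le2} to the trajectories starting from $0$ and from $z$. For all $j\geq2$ we obtain
\begin{align*}
C_1\|u(t)-\theta u(\tau)\|_{\B}
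&\geq\big|A_j[u(t)](x)\big|-\big|A_j[u(\tau)](x)\big|\\
&\geq|A_ju_0(0)|-|A_ju_0(z)|-\frac12.
\end{align*}
By \eqref{lim}, the last line tends to $1/2$ as $j\to\infty$. Hence
\begin{equation}\label{sep}
\|u(t)-\theta u(\tau)\|_{\B}\geq c_0:=\frac1{2C_1}.
\end{equation}
The case $\theta=1$ is Corollary \ref{co2}.

For $\lambda>0$, the pair $\big(\lambda u(\lambda t,x),\lambda^2P(\lambda t,x)\big)$ solves \eqref{E} with data $\lambda u_0$. By uniqueness, $\Sol_t(\lambda u_0)=\lambda u(\lambda t)$. So for $0<\lambda<\mu\leq1$ and $0<t\leq T_0$, inequality \eqref{sep} gives
$$\|\Sol_t(\mu u_0)-\Sol_t(\lambda u_0)\|_{\B}=\mu\Big\|u(\mu t)-\frac\lambda\mu u(\lambda t)\Big\|_{\B}\geq c_0\mu.$$
This is \eqref{main}.

\medskip
{\bf Difference of initial data.}\; For $\lambda=\frac n{n+1}\mu$ we have
$$\|\mu u_0-\lambda u_0\|_{\B}=\frac{\mu}{n+1}\|u_0\|_{\B}\to0\qquad\text{as }n\to\infty.$$
Taking $\mu=1$ proves (1). For (2), take $\mu\in(0,1]$ with $\mu\|u_0\|_{\B}\leq R$. Then all these data lie in $U_R$. Since \eqref{main} holds on the whole interval $(0,\min\{T,T_0\}]$, the solutions with data $\lambda u_0$ and $\mu u_0$ stay at distance at least $c_0\mu$ in $L^\infty_T(\B)$. Theorem \ref{th1} is proved.\qed

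\section{Conclusion and Discussion}
Throughout the range \eqref{con}, continuous dependence fails already on the segment $\{\mu u_0:0<\mu\leq1\}$, at each of its points and at each time in $(0,T_0]$. By \eqref{A}, the solutions are separated even in the weaker norm of $B^{s-d/p}_{\infty,\infty}$.

The proof also shows where the hypotheses enter. The condition $s>1+d/p$ makes the velocity Lipschitz, which supplies both the flow and the extra factor $h$ in Lemma \ref{le2}. The third index $r=\infty$ allows the nonzero limit in \eqref{lim}. For $f\in B^s_{p,r}$ with $r<\infty$ one has $\|A_jf\|_{L^\infty}\to0$, in agreement with the continuous dependence proved in \cite{GLY}.

\end{document}
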